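\documentclass[12pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{rem}{Remark}
\setlist[enumerate]{label=(\roman*)}
\newcommand{\R}{\mathbf{R}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\ang}[1]{\langle #1\rangle}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\cconv}{\overline{conv}}
\DeclareMathOperator{\lsc}{lsc}
\DeclareMathOperator{\ri}{ri}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\gap}{gap}

\title{Which Ambiguity Sets Are Robust?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ball and Kattwinkel call a maxmin payoff guarantee \emph{robust} if it survives small weak perturbations of the prior. They show that if the ambiguity set is \emph{rich}, then all guarantees are robust, uniformly across mechanisms. We replace this sufficient condition with characterizations that hold for every set of priors on every Polish state space. A set is uniformly robust if and only if it gives the same guarantees as a rich set. All of its guarantees are robust if and only if it gives the same guarantees as a set that is \emph{rich on average}. The second class is strictly larger unless the state space is discrete. The classes coincide for convex restrictions on finitely many measurable moments, which we classify completely. We also find the least cost of enlarging a set to make it uniformly robust.
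\end{abstract}

\noindent Keywords: robust mechanism design; maxmin expected utility; moment problems

\section{Introduction}

In a maxmin design problem, the designer ranks mechanisms by their worst expected payoff over a set of priors, the \emph{ambiguity set}. Ball and Kattwinkel (2024) observe that this \emph{payoff guarantee} can collapse at priors just outside the set. They call a guarantee \emph{robust} if no such collapse occurs. Their main positive result concerns \emph{rich} ambiguity sets: sets for which priors that are close in the weak topology are also close in total variation. Over a rich set, every guarantee is robust, uniformly across mechanisms. They verify richness for continuous moment sets and for metric neighborhoods. This test is one-sided. It says nothing about a set that is not rich.

An example shows what is at stake. Let the states be $0,1,1/2,1/3,\ldots$. The designer knows only that no nonzero state has probability above $1/2$. Her ambiguity set contains the unit mass $\delta_0$. The priors $\delta_{1/k}$ converge to $\delta_0$, but they stay at total variation distance $1/2$ from the set. So the set is not rich. Yet for any fixed mechanism, at most one state $1/k$ can yield less than the guarantee, because the even mixture of two such states lies in the set. In fact, every guarantee over this set is robust. What fails is uniformity: for each $k$, some mechanism falls well short of its guarantee at $\delta_{1/k}$.

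We characterize both properties, with no assumption on the ambiguity set. Call two sets \emph{equivalent} if they assign the same guarantee to every mechanism. Proposition~\ref{p:uniform} says that a set is uniformly robust if and only if it is equivalent to a rich set. For closed convex sets, richness itself is necessary. Proposition~\ref{p:global} says that all guarantees over a set are robust if and only if it is equivalent to a set that is \emph{rich on average}. This condition asks only that \emph{mixtures} of the perturbed priors come close in total variation, as they do in the example. The two properties differ on every nondiscrete state space (Proposition~\ref{p:gap}).

Next, we ask how much of her guarantees a designer must give up to make her ambiguity set uniformly robust. Proposition~\ref{p:cost} computes this cost exactly. For tight sets, metric neighborhoods and continuous moment sets each attain it in the limit. Thus, on a compact state space, the uniformly robust sets are exactly those that can be approximated from outside by Ball and Kattwinkel's examples.

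Finally, we give two applications in which uniformity comes for free. Proposition~\ref{p:moment} classifies all sets defined by a convex restriction on finitely many moments. The moment functions may be discontinuous and unbounded, and no interiority condition is imposed. Proposition~\ref{p:monopoly} treats the multi-good monopoly problem with an arbitrary ambiguity set.

Section~\ref{s:model} sets up the model. Section~\ref{s:char} contains the characterizations, Section~\ref{s:cost} the cost formula, and Section~\ref{s:app} the applications. Section~\ref{s:lit} covers earlier work and Section~\ref{s:concl} concludes. Proofs are in Appendix~\ref{s:proofs}.

\section{Model}\label{s:model}

\subsection{Payoff guarantees}

We work in the setting of Ball and Kattwinkel (2024), hereafter BK. The state space $\Theta$ is Polish. The space $\Delta(\Theta)$ of Borel priors carries the weak topology. An \emph{ambiguity set} is any nonempty $\Pi\subseteq\Delta(\Theta)$. Write $\overline\Pi$ for its closure and $\cconv\Pi$ for its closed convex hull. A sequence \emph{approaches} $\Pi$ if it converges to a prior in $\overline\Pi$.

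A mechanism matters only through its \emph{value function}, the bounded Borel function $v\colon\Theta\to\R$ that gives the designer's payoff in each state. Let $\ang{v,\pi}=\int v\,d\pi$. The \emph{payoff guarantee} is
\[
G_\Pi(v)=\inf_{\pi\in\Pi}\ang{v,\pi}.
\]
Let $\V$ be the set of Borel functions from $\Theta$ to $[0,1]$. Put
\[
\gap(\Pi,\Pi')=\sup_{v\in\V}|G_\Pi(v)-G_{\Pi'}(v)|.
\]
Two ambiguity sets are \emph{equivalent} if their gap is zero. Equivalent sets have the same maxmin solutions in every design problem.

\subsection{Robustness and richness}

The \emph{shortfall} at a prior $\pi$ and the \emph{fragility} of $\Pi$ are
\[
s_\Pi(\pi)=\sup_{v\in\V}\,[G_\Pi(v)-\ang{v,\pi}],
\qquad
\kappa(\Pi)=\sup_{(\pi_n)}\,\limsup_n s_\Pi(\pi_n),
\]
where the last supremum is over sequences that approach $\Pi$. Both lie in $[0,1]$.

\begin{defn}[Robustness]
The guarantee from $v$ over $\Pi$ is \emph{robust} if $\liminf_n\ang{v,\pi_n}\ge G_\Pi(v)$ for every sequence $(\pi_n)$ that approaches $\Pi$. The set $\Pi$ is \emph{globally robust} if this holds for every value function $v$. It is \emph{uniformly robust} if $\kappa(\Pi)=0$.
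\end{defn}

Robustness and uniform robustness are BK's notions.\footnote{BK quantify over decision environments with bounded utility. In each one, the value functions lie in a fixed positive affine image of $\V$. With two decisions that pay $0$ and $1$, they are exactly $\V$. So the two definitions of uniform robustness agree. We recall the term ``globally robust'' from an early draft of their paper.} Uniform robustness implies global robustness.

Let $\|\pi-\rho\|=\sup_A|\pi(A)-\rho(A)|$ be the total variation distance. For sets of priors, let $\tau(P,\Pi)=\inf\{\|\pi-\rho\|:\pi\in P,\rho\in\Pi\}$, and write $\tau(\pi,\Pi)$ when $P=\{\pi\}$.

\begin{defn}[Richness]
The set $\Pi$ is \emph{rich} if $\tau(\pi_n,\Pi)\to0$ for every sequence $(\pi_n)$ that approaches $\Pi$.
\end{defn}

Since $s_\Pi\le\tau(\cdot,\Pi)$, rich sets are uniformly robust (BK, Proposition 5). By their Proposition 6, the following sets are rich.
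\begin{itemize}
\item \emph{Continuous moment sets.} For Borel $g\colon\Theta\to\R^m$ and $Y\subseteq\R^m$, let $M(g,Y)$ contain the priors $\pi$ for which $g$ is integrable and $\ang{g,\pi}\in Y$. A nonempty $M(g,Y)$ is a continuous moment set if $g$ is continuous and $Y\cap\conv g(\Theta)$ is star-shaped about a point in the relative interior of $\conv g(\Theta)$. For convex $Y$, the last condition says that $Y$ meets this relative interior.
\item \emph{Metric neighborhoods.} These are the sets $N_D(\Pi,r)=\{\pi:D(\pi,\Pi)\le r\}$, where $r>0$ and $D$ is a \emph{weak, convex metric}: it induces the weak topology and is jointly convex.
\end{itemize}

\section{Characterizing robust ambiguity sets}\label{s:char}

\subsection{Uniform robustness}

Richness is not literally necessary for uniform robustness. On $\Theta=[0,1]$, consider the convex set of all finite-support priors and the closed set of all unit masses. Each has guarantee $\inf v$, so each is uniformly robust. Neither is rich, since the uniform priors on $[0,1/n]$ are at total variation distance $1$ from both. But both sets are equivalent to the rich set $\Delta(\Theta)$. Our first result says that nothing else can go wrong.

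\begin{prop}[Uniform robustness is richness]\label{p:uniform}
For every ambiguity set $\Pi$, the following are equivalent:
\begin{enumerate}
\item $\Pi$ is uniformly robust;
\item $\tau(\pi_n,\conv\Pi)\to0$ for every sequence of finite-support priors that approaches $\Pi$;
\item $\Pi$ is equivalent to $\cconv\Pi$, and $\cconv\Pi$ is rich;
\item $\Pi$ is equivalent to a rich set.
\end{enumerate}
In particular, a closed set is uniformly robust if and only if its closed convex hull is rich.
\end{prop}

The first clause of (iii) cannot be dropped. The atomless priors on $[0,1]$ have the rich closure $\Delta(\Theta)$, but the guarantee from $1_{(0,1]}$ over them is not robust.

The proof must turn a large total variation distance into a mechanism that violates its guarantee. The opening examples show that no general separation theorem does this. We show that the worst perturbations can be taken to have finite support, where separation is valid. A capacitability argument then handles arbitrary perturbations of a closed convex set.

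\subsection{Global robustness}

A single mechanism that violates its guarantee along a sequence of priors also violates it at all mixtures of those priors. This suggests a weaker form of richness.

\begin{defn}[Richness on average]
The set $\Pi$ is \emph{rich on average} if $\tau(\conv\{\pi_1,\pi_2,\ldots\},\Pi)=0$ for every sequence $(\pi_n)$ that approaches $\Pi$.
\end{defn}

\begin{prop}[Global robustness is richness on average]\label{p:global}
For every ambiguity set $\Pi$, the following are equivalent:
\begin{enumerate}
\item $\Pi$ is globally robust;
\item $\tau(\conv\{\pi_1,\pi_2,\ldots\},\conv\Pi)=0$ for every sequence of finite-support priors that approaches $\Pi$;
\item $\Pi$ is equivalent to $\cconv\Pi$, and $\cconv\Pi$ is rich on average;
\item $\Pi$ is equivalent to a set that is rich on average.
\end{enumerate}
\end{prop}

One might expect a uniform boundedness principle to merge the two characterizations, at least for closed convex sets. There is no such principle.

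\begin{prop}[Global robustness is weaker]\label{p:gap}
If $\Theta$ is discrete, every ambiguity set is rich. Otherwise, for each $c\in(0,1)$ there is a closed, convex, globally robust set with fragility at least $1-c$. It is defined by countably many inequalities on bounded continuous moments.
\end{prop}

\section{The cost of recovering robustness}\label{s:cost}

BK propose to repair a fragile set by passing to a metric neighborhood. Any enlargement $\Pi'$ lowers the guarantees, and $\gap(\Pi,\Pi')$ measures the largest loss. Recall that $\Pi$ is \emph{tight} if and only if $\overline\Pi$ is compact. This is automatic when $\Theta$ is compact.

\begin{prop}[Fragility is the least cost of enrichment]\label{p:cost}
For every ambiguity set $\Pi$,
\[
\kappa(\Pi)=\inf_{\substack{\Pi'\supseteq\Pi\\ \Pi'\text{ uniformly robust}}}\gap(\Pi,\Pi')
=\inf_{\substack{\Pi'\supseteq\Pi\\ \Pi'\text{ rich}}}\gap(\Pi,\Pi').
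\]
If $\Pi$ is tight, the infimum may be restricted to continuous moment sets. Moreover, in this case, $\gap(\Pi,N_D(\Pi,r))\to\kappa(\Pi)$ as $r\downarrow0$, for every weak, convex metric $D$.
\end{prop}

For tight sets, then, BK's repair is asymptotically optimal, whichever metric is used. It is asymptotically costless exactly when no repair was needed. Without tightness, our proof uses neighborhoods whose radius varies with the center.

\begin{rem}[Tightness is needed]\label{r:tight}
There is a closed, uniformly robust set $\Pi$ whose gap from every $N_D(\Pi,r)$, and from every continuous moment set containing it, is at least $1/2$. See Appendix~\ref{s:remarks}.
\end{rem}

\section{Robustness in applications}\label{s:app}

\subsection{Moment restrictions}

Restrictions on means, supports, quantiles, and probabilities of events all take the form $M(g,Y)$ with $g$ Borel and $Y$ convex. BK treat several of these cases separately. The next result decides all of them, and all finite combinations of them.

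\begin{prop}[Robust moment sets]\label{p:moment}
Let $g\colon\Theta\to\R^m$ be Borel, let $Y$ be convex, and suppose that $\Pi=M(g,Y)$ is nonempty. The following are equivalent:
\begin{enumerate}
\item $\Pi$ is globally robust;
\item $\Pi$ is uniformly robust;
\item $\Pi$ is equivalent to a continuous moment set $\Pi'$ on an open subset $S$ of $\Theta$, and every prior in the closure of $\Pi'$ in $\Delta(\Theta)$ gives probability one to $S$.
\end{enumerate}
Suppose also that $\Theta$ is connected. If $g$ is locally bounded, these conditions hold if and only if $\Pi$ is equivalent to a continuous moment set on $\Theta$. If $g$ is continuous, they hold if and only if $Y$ meets the relative interior of $\conv g(\Theta)$.
\end{prop}

So for locally bounded moments on a connected space, BK's examples are the only robust ones, up to equivalence. A discontinuous moment is harmless only if it can be eliminated without changing any guarantee. Moments that blow up allow a new possibility. On $[0,1]$, the priors with $\pi(\{0\})=0$ and $\int\theta^{-1}d\pi\le2$ satisfy (iii) with $S=(0,1]$.

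The idea of the proof is to describe $\Pi$, up to equivalence, with as few moments as possible. The undominated inequalities implied by $\Pi$ then span all of the moments, and robustness forces each of these inequalities to be continuous.

\begin{rem}[Convexity is needed]\label{r:convex}
With four continuous moments and a nonconvex $Y$, the set $M(g,Y)$ can be globally robust without being uniformly robust. See Appendix~\ref{s:remarks}.
\end{rem}

\subsection{Multi-good monopoly problem}

Uniformity can also come from incentive constraints. A seller has $J$ goods, and the buyer's additive valuations are $\theta\in\Theta=[0,B]^J$. A mechanism is a Borel map $(q,t)\colon\Theta\to[0,1]^J\times\R$ that is incentive compatible and individually rational for the utility $\theta\cdot q-t$. The seller's value function is $t$. Let $\mathcal T$ be the set of these value functions.

\begin{prop}[Uniformity in monopoly selling]\label{p:monopoly}
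Let $\Pi$ be any ambiguity set. The guarantee from every $t\in\mathcal T$ is robust if and only if, for every sequence $(\pi_n)$ that approaches $\Pi$,
\[
\sup_{t\in\mathcal T}\,[G_\Pi(t)-\ang{t,\pi_n}]\to0 .
\]
\end{prop}

\section{Related literature}\label{s:lit}

The closest work is BK. They prove that richness suffices, give the two rich families, and list sets that are not uniformly robust (their Proposition 12). They also show that the lower semicontinuous envelope of $v$ governs the worst perturbation of a prior (their Lemma 1). We use that fact, and their device of restoring a constraint by mixing in a small amount of another prior. We know of no earlier converse to their theorem.

Our separation lemma belongs to the theory of hypothesis testing. For dominated families it is the theorem of Le Cam and Kraft (Kraft, 1955). Larsson, Ruf, and Ramdas (2026) show that without domination one must in general pass to finitely additive closures. For closed convex sets we avoid this by a capacitability argument. The same scheme, with the same use of Mazur's lemma, appears in Preiss's (2026) extension of Rainwater's theorem on singular measures.

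The Lipschitz envelopes below are familiar from Wasserstein duality (Blanchet and Murthy, 2019; Gao and Kleywegt, 2023). Affine certificates for moment problems go back to Isii (1962) and Kemperman (1968). The revealed-preference step in Proposition~\ref{p:monopoly} is a form of the discounting argument of Madar\'asz and Prat (2017).

\section{Conclusion}\label{s:concl}

Up to equivalence, richness is exactly what makes guarantees uniformly robust, and richness on average is exactly what makes each one robust. For convex moment restrictions, both come down to continuity and interiority. We have no counterpart of Proposition~\ref{p:cost} that approximates every globally robust set by a simple family. For nonconvex moment restrictions, we have only the general tests in Propositions~\ref{p:uniform} and~\ref{p:global}.

\appendix
\section{Main proofs}\label{s:proofs}

\subsection{Preliminaries}

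Fix a complete compatible metric $d\le1$ on $\Theta$, and let $W$ be its Wasserstein metric. This is a weak, convex metric, and finite-support priors are dense. Let $\lsc v$ be the largest lower semicontinuous function below $v$. For $v\in\V$ and integers $L\ge1$, let
\[
v_L(\theta)=\inf_{\theta'}\,[v(\theta')+L\,d(\theta,\theta')].
\]
The function $v_L$ is $L$-Lipschitz, $0\le v_L\le v$, and $v_L\uparrow\lsc v$. Given $\Pi$, define
\[
s_L(\pi)=\sup_{v\in\V}\,[G_\Pi(v)-\ang{v_L,\pi}],\qquad s^*(\pi)=\inf_L s_L(\pi).
\]
The functions $s_L$ take values in $[0,1]$, are $L$-Lipschitz for $W$, and decrease in $L$. Also $s_\Pi\le s^*$.

\begin{lem}[Worst perturbations]\label{l:worst}
Fix a prior $\pi$ and $v\in\V$. If $\pi_n\to\pi$, then
\[
\liminf_n\ang{v,\pi_n}\ge\ang{\lsc v,\pi}
\quad\text{and}\quad
\limsup_n s_\Pi(\pi_n)\le s^*(\pi).
\]
Each bound is the limit along some sequence of finite-support priors converging to $\pi$.
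\end{lem}

\begin{proof}
The inequalities follow from $v\ge v_L$ and $s_\Pi\le s_L$ by letting $n\to\infty$ and then $L\to\infty$.

Given $L$, choose a finite-support prior $\sigma=\sum_i\alpha_i\delta_{\theta_i}$ with $W(\pi,\sigma)\le1/(2L^2)$. Choose $\theta_i'$ with $v(\theta_i')+Ld(\theta_i,\theta_i')\le v_L(\theta_i)+1/(2L)$. Then $d(\theta_i,\theta_i')\le3/(2L)$. So $\pi^L=\sum_i\alpha_i\delta_{\theta_i'}$ satisfies
\[
W(\pi,\pi^L)\le2/L,\qquad \ang{v,\pi^L}\le\ang{v_L,\pi}+1/L .
\]
The sequence $(\pi^L)$ attains the first bound. For the second, apply the construction for each $L$ to a function within $1/L$ of the supremum defining $s_L(\pi)$. Then $s_\Pi(\pi^L)\ge s_L(\pi)-2/L$.
\end{proof}

\begin{lem}[Passing to the closed convex hull]\label{l:hull}
For every ambiguity set $\Pi$:
\begin{enumerate}
\item $\kappa(\Pi)=\sup\{s^*(\pi):\pi\in\cconv\Pi\}$;
\item $\Pi$ is globally robust if and only if $\ang{\lsc v,\pi}\ge G_\Pi(v)$ for all value functions $v$ and all $\pi\in\cconv\Pi$;
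\item if $\Pi$ is closed or globally robust, then it is equivalent to $\cconv\Pi$;
\item equivalence preserves global robustness and uniform robustness.
\end{enumerate}
\end{lem}

\begin{proof}
We first recall why each $\pi\in\cconv\Pi$ is a mixture of priors in $\overline\Pi$. Write $\pi=\lim_n\pi_n$, where $\pi_n=\int\rho\,d\Lambda_n(\rho)$ and $\Lambda_n$ has finite support in $\Pi$. Fix $\varepsilon>0$. By Prokhorov's theorem, there are compact sets $K_j$, $j\ge1$, with $\pi_n(K_j^c)\le\varepsilon4^{-j}$ for all $n$. The set $\{\rho:\rho(K_j^c)\le2^{-j}\text{ for all }j\}$ is compact. By Markov's inequality, it has $\Lambda_n$-probability at least $1-\varepsilon$. So a subsequence of $(\Lambda_n)$ converges to a probability measure $\Lambda$ on $\overline\Pi$. We get
\begin{equation}\label{e:bary}
\ang{h,\pi}=\int\ang{h,\rho}\,d\Lambda(\rho)
\end{equation}
for bounded continuous $h$, and hence for bounded Borel $h$.

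By Lemma~\ref{l:worst} and rescaling, (i) and (ii) hold with $\overline\Pi$ in place of $\cconv\Pi$. By \eqref{e:bary}, $s_L(\pi)\le\int s_L\,d\Lambda$, so $s^*(\pi)\le\int s^*d\Lambda$ by bounded convergence. This gives (i). Taking $h=\lsc v$ gives (ii).

Part (iii) follows from \eqref{e:bary} if $\Pi$ is closed, and from (ii) and $v\ge\lsc v$ if $\Pi$ is globally robust. Finally, by the Hahn--Banach theorem, $\cconv\Pi$ consists of the priors $\pi$ with $\ang{h,\pi}\ge G_\Pi(h)$ for all bounded continuous $h$. So the criteria in (i) and (ii) depend only on $G_\Pi$. This gives (iv).
\end{proof}

For nonempty sets of priors $P$ and $C$, let
\[
\operatorname{sep}(P,C)=\sup_{v\in\V}\ \inf_{\pi\in P,\,\rho\in C}\ang{v,\rho-\pi}.
\]
Always $0\le\operatorname{sep}(P,C)\le\tau(P,C)$. Note that $s_\Pi(\pi)=\operatorname{sep}(\{\pi\},\conv\Pi)$.

\begin{lem}[Separation]\label{l:sep}
Let $P=\conv\{\pi_1,\pi_2,\ldots\}$ and let $C$ be nonempty and convex. If every $\pi_n$ has finite support, or if $C$ is closed, then $\operatorname{sep}(P,C)=\tau(P,C)$.
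\end{lem}

\begin{proof}
\emph{Finite supports.} We may assume that $\tau=\tau(P,C)>0$. Let $A$ be the countable union of the supports. Map each prior $\rho$ to $T\rho=((\rho(\{a\}))_{a\in A},\rho(A^c))\in\ell_1$. For $\pi\in P$ we have $\|T\rho-T\pi\|_1=2\|\rho-\pi\|$. So the convex set $T(C)-T(P)$ misses the open ball of radius $2\tau$. By the Hahn--Banach theorem, some $b\in\ell_\infty$ of norm one is at least $2\tau$ on this set. View $b$ as a function on $\Theta$ that is constant off $A$, and take $v=(1+b)/2$.

\emph{Closed sets.} We first show that for increasing sequences of nonempty sets $P_m\subseteq P$ and $C_m$,
\begin{equation}\label{e:mono}
\operatorname{sep}\Big(\bigcup_mP_m,\bigcup_mC_m\Big)=\lim_m\operatorname{sep}(P_m,C_m).
\end{equation}
Call the decreasing limit $\ell$. The left side is at most $\ell$. Choose $v_m\in\V$ with $\ang{v_m,\rho-\pi}\ge\ell-1/m$ on $P_m\times C_m$. Let $\mu=\sum_n2^{-n}\pi_n$. By weak compactness and Mazur's lemma in $L^2(\mu)$, there are $w_j\in\conv\{v_m:m\ge j\}$ that converge $\mu$-almost everywhere. Put $v=\limsup_jw_j\in\V$. For $\pi\in P_k$ and $\rho\in C_k$, we have $\ang{w_j,\pi}\to\ang{v,\pi}$, and Fatou's lemma gives $\ang{v,\rho}\ge\limsup_j\ang{w_j,\rho}$. So $\ang{v,\rho-\pi}\ge\ell$. This proves \eqref{e:mono}.

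By \eqref{e:mono}, we may assume that $P$ is the convex hull of finitely many priors, hence compact. Fix $c>\operatorname{sep}(P,C)$. Starting from $C^0=C$, choose nonempty closed convex sets
\[
C^j=\{\rho\in C^{j-1}:\rho(F_j)\ge1-1/j\}\quad\text{with}\quad\operatorname{sep}(P,C^j)<c,
\]
where $F_j$ is a finite union of closed balls of radius $1/j$. This is possible by \eqref{e:mono}: as we add balls centered at the points of a dense sequence, the candidate sets increase to $C^{j-1}$.

Since $d$ is complete, a family of priors is tight if, for each $\varepsilon$, some finite union of $\varepsilon$-balls has probability at least $1-\varepsilon$ under every member. So every sequence with $\rho_j\in C^j$ is tight, and $C^\infty=\bigcap_jC^j$ is nonempty, compact, and convex. For continuous $h\in\V$, choose $\rho_j\in C^j$ with $\min_{\pi\in P}\ang{h,\rho_j-\pi}<c$. Passing to a limit point shows that the minimum of $\ang{h,\rho-\pi}$ over $P\times C^\infty$ is at most $c$. This expression is affine in $h$, and affine and continuous on the compact convex set $P\times C^\infty$. By the minimax theorem (Fan, 1953), a single pair $(\pi,\rho)\in P\times C^\infty$ has $\ang{h,\rho-\pi}\le c$ for all continuous $h\in\V$. By regularity, $\|\rho-\pi\|\le c$. Hence $\tau(P,C)\le c$.
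\end{proof}

\subsection{Proof of Proposition~\ref{p:uniform}}

By Lemma~\ref{l:worst}, the supremum defining $\kappa(\Pi)$ can be restricted to sequences of finite-support priors. At such priors, $s_\Pi=\tau(\cdot,\conv\Pi)$ by Lemma~\ref{l:sep}. So (i) and (ii) are equivalent.

Assume (i). By Lemma~\ref{l:hull}, $C=\cconv\Pi$ is equivalent to $\Pi$ and is uniformly robust. By Lemma~\ref{l:sep}, $s_C=\tau(\cdot,C)$ at every prior. So $C$ is rich, which is (iii). Clearly (iii) implies (iv). Rich sets are uniformly robust, so (iv) implies (i) by Lemma~\ref{l:hull}(iv). The last claim follows from Lemma~\ref{l:hull}(iii).

\subsection{Proof of Proposition~\ref{p:global}}

Assume (i), and let $(\pi_n)$ approach $\Pi$. Then $\sup_n\ang{v,\pi_n}\ge G_\Pi(v)$ for every $v$. Thus $\operatorname{sep}(\conv\{\pi_1,\pi_2,\ldots\},\conv\Pi)=0$, and Lemma~\ref{l:sep} gives (ii). By Lemma~\ref{l:hull}, $\cconv\Pi$ is equivalent to $\Pi$ and is globally robust. The same argument, with the closed case of Lemma~\ref{l:sep}, gives (iii), and hence (iv).

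If (i) fails, Lemma~\ref{l:worst} gives $v\in\V$, $\alpha>0$, and finite-support priors $\pi_n$ approaching $\Pi$ with $\ang{v,\pi_n}\le G_\Pi(v)-\alpha$ for all $n$. The distance in (ii) is then at least $\alpha$. So (ii) implies (i). A set that is rich on average satisfies (ii), so (iv) implies (i) by Lemma~\ref{l:hull}(iv).

\subsection{Proof of Proposition~\ref{p:gap}}

A discrete Polish space is countable, and on it weak convergence implies convergence in total variation. So every set is rich.

Otherwise, choose states $\theta_k\to\theta_0$ and pairwise disjoint open balls about $\theta_1,\theta_2,\ldots$ that exclude $\theta_0$. Let $g_k\in\V$ be continuous, equal to $1$ at $\theta_k$, and zero off the $k$th ball. Put
\[
\Pi=\{\pi:\ang{g_k,\pi}\le c\text{ for all }k\ge1\}.
\]
This set is closed and convex and contains $\delta_{\theta_0}$. The function $1-g_k$ shows that $s_\Pi(\delta_{\theta_k})\ge1-c$. So $\kappa(\Pi)\ge1-c$.

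Let $\pi_n\to\pi\in\Pi$. Since $\sum_kg_k\le1$, the vectors $(\ang{g_k,\pi_n})_k$ lie in the unit ball of $\ell_2$. They converge coordinatewise, hence weakly, to $(\ang{g_k,\pi})_k$. By Mazur's lemma, for each $\varepsilon>0$ some mixture $\sigma$ of the $\pi_n$ has $\ang{g_k,\sigma}\le c+\varepsilon$ for all $k$. Then $(c\sigma+\varepsilon\delta_{\theta_0})/(c+\varepsilon)$ is in $\Pi$ and is within $\varepsilon/c$ of $\sigma$. So $\Pi$ is rich on average, and Proposition~\ref{p:global} applies.

\subsection{Proof of Proposition~\ref{p:cost}}

\paragraph{Lower bound.} Let $\Pi'\supseteq\Pi$. We have $s_\Pi\le s_{\Pi'}+\gap(\Pi,\Pi')$, and any sequence that approaches $\Pi$ approaches $\Pi'$. So $\kappa(\Pi)\le\gap(\Pi,\Pi')$ if $\Pi'$ is uniformly robust.

\paragraph{Upper bound.} For $\Pi'\supseteq\Pi$, exchanging suprema gives
\begin{equation}\label{e:gap}
\gap(\Pi,\Pi')=\sup_{\pi\in\Pi'}s_\Pi(\pi).
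\end{equation}
Fix $c>\kappa(\Pi)$ and let $U=\{\pi:s^*(\pi)<c\}$. This set is open because $s^*$ is an infimum of continuous functions. It contains $\cconv\Pi$ by Lemma~\ref{l:hull}(i). By \eqref{e:gap}, every $\Pi'$ between $\Pi$ and $U$ has gap at most $c$ from $\Pi$. It remains to find such sets of the required forms.

If $U=\Delta(\Theta)$, take $\Pi'=U$. Otherwise, let $r(\pi)=W(\pi,U^c)/2$ and
\[
\Pi'=\{\sigma:W(\sigma,\pi)\le r(\pi)\text{ for some }\pi\in\Pi\}.
\]
Then $\Pi\subseteq\Pi'\subseteq U$. To see that $\Pi'$ is rich, let $\sigma_n\to\sigma\in\overline{\Pi'}$. Choose $\sigma_n'\in\Pi'$ converging to $\sigma$, with centers $\pi_n\in\Pi$. If $r(\pi_n)\to0$ along a subsequence, then $\pi_n\to\sigma$ along it. This gives $\sigma\in\overline\Pi\subseteq U$ and $r(\sigma)=0$, a contradiction. So $\inf_nr(\pi_n)>0$. Put $e_n=W(\sigma_n,\sigma_n')$ and $\alpha_n=e_n/(r(\pi_n)+e_n)$. Then $\alpha_n\to0$, and convexity of $W$ gives $(1-\alpha_n)\sigma_n+\alpha_n\pi_n\in\Pi'$.

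\paragraph{Tight sets.} Now $C=\cconv\Pi$ is a compact subset of $U$. So for any metric $D$ inducing the weak topology, $N_D(C,r)\subseteq U$ for small $r$. If $D$ is convex, $N_D(\Pi,r)$ is rich, so the lower bound applies to it. This proves the limit formula.

Finally, there are continuous $g_j\in\V$ such that $D_0(\pi,\rho)=\sum_{j\ge1}2^{-j}|\ang{g_j,\pi-\rho}|$ induces the weak topology (Parthasarathy, 1967, Section II.6). Choose $r>0$ with $N_{D_0}(C,2r)\subseteq U$ and $m$ with $2^{-m}\le r$. Let $g=(g_1,\ldots,g_m)$ and $Y=\{\ang{g,\rho}:\rho\in C\}+[-r,r]^m$. Then $\Pi\subseteq M(g,Y)\subseteq U$. The convex set $Y$ contains a neighborhood of a point of $\conv g(\Theta)$, so it meets the relative interior. Thus $M(g,Y)$ is a continuous moment set.

\subsection{Proof of Proposition~\ref{p:moment}}

Clearly (ii) implies (i). Assume (iii), and let $\pi_n\to\pi\in\overline{\Pi'}$. Since $S$ is open and $\pi(S)=1$, we have $\pi_n(S)\to1$. So $\|\pi_n-\pi_n(\cdot\mid S)\|\to0$, and the conditional priors converge to $\pi$ in $\Delta(S)$, whose weak topology is the one inherited from $\Delta(\Theta)$. The space $S$ is Polish, so $\Pi'$ is rich in $\Delta(S)$ by BK's Proposition 6. Hence $\Pi'$ is rich in $\Delta(\Theta)$, and Proposition~\ref{p:uniform} gives (ii).

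For the rest of the proof, assume (i).

\paragraph{Presentations.} A \emph{presentation} of dimension $k\ge0$ is a triple $(S,f,Z)$ with three properties. The set $S\subseteq\Theta$ is nonempty and Borel, and $f\colon S\to\R^k$ is Borel. The set $Z$ is a nonempty convex subset of the interior of $K=\conv f(S)$. Finally, $\Pi$ is equivalent to
\[
M=\{\pi:\pi(S)=1,\ \ang{f,\pi}\in Z\}.
\]
By Lemma~\ref{l:hull}(iv), $M$ is globally robust. Fix $z_0\in Z$. Since $z_0$ is interior to $K$, each $\theta\in S$ is an atom of some prior in $M$. So $S=\{\theta:G_\Pi(-1_{\{\theta\}})<0\}$ is the same in all presentations.

We check that a presentation exists. Let $K_0=\conv g(\Theta)$ and $Z_0=Y\cap K_0$, and write $\ri$ for relative interior. We use the fact that the mean of a random vector lies in the convex hull of its range. Thus $Z_0$ is nonempty. There is a face $F$ of $K_0$ with $Z_0\subseteq F$ and $\ri Z_0\subseteq\ri F$ (Rockafellar, 1970, Theorems 18.1 and 18.2). Since $F=K_0\cap\aff F$, the set $S=g^{-1}(F)$ is Borel. If a finite convex combination of points of $K_0$ lies in $F$, so does each point with positive weight. Hence $F=\conv g(S)$. Also, $\pi(S)=1$ for $\pi\in\Pi$, since otherwise $\ang{g,\pi}\in F$ would be such a combination with weight on $g(S^c)$. Replacing $Z_0$ by $\ri Z_0$ changes no guarantee, since we can mix in a small amount of a prior with moments in $\ri Z_0$. After identifying $\aff F$ with a Euclidean space, $(S,g|_S,\ri Z_0)$ is a presentation. Call it the \emph{initial} one.

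\paragraph{Affine certificates.} Fix any presentation. Let $\HH$ be the set of affine functions on $\R^k$ that are nonnegative on $Z$. Since $z_0$ is interior to $K$, the set $\{a\in\HH:a\le c\text{ on }K\}$ is compact for each $c$. Let $\Gamma$ be the closure of the graph of $f$ in $\Theta\times\R^k$. We claim that for every value function $v$ with $G_\Pi(v)\ge0$, there is $a\in\HH$ with
\begin{equation}\label{e:cert}
a(y)\le(\lsc v)(\theta)\quad\text{for all }(\theta,y)\in\Gamma .
\end{equation}

Let $\psi(y)$ be the infimum of $\sum_i\alpha_i(\lsc v)(\theta_i)$ over finite convex combinations with $(\theta_i,y_i)\in\Gamma$ and $\sum_i\alpha_iy_i=y$. The function $\psi$ is convex and bounded on its domain, which contains $K$.

Take such a combination with $y\in Z$. Approximating each $(\theta_i,y_i)$ by points of the graph gives priors $\sigma_n$ on $S$ with $\sigma_n\to\sum_i\alpha_i\delta_{\theta_i}$ and $x_n=\ang{f,\sigma_n}\to y$. Choose $\beta_n\in(0,1)$ with $\beta_n\to0$ and $|y-x_n|/\beta_n\to0$. For large $n$, the point $x_n+(y-x_n)/\beta_n$ lies in $K$, so it equals $\ang{f,\zeta_n}$ for some prior $\zeta_n$ on $S$. The prior $(1-\beta_n)\sigma_n+\beta_n\zeta_n$ has moments $y$, so it is in $M$. Hence $\sum_i\alpha_i\delta_{\theta_i}\in\overline M$, and Lemma~\ref{l:hull}(ii) shows that $\psi\ge0$ on $Z$.

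The set $Z$ lies in the interior of the domain of $\psi$. By Fenchel's duality theorem (Rockafellar, 1970, Theorem 31.1), there is an affine $a\le\psi$ with $a\ge0$ on $Z$. This proves \eqref{e:cert}.

\paragraph{Removing redundant moments.} Now take a presentation of least dimension $k$. Call $a\in\HH$ \emph{minimal} if it is bounded above on $K$ and no other member of $\HH$ lies weakly below it on $K$.

If $G_\Pi(v)\ge0$, then $v\ge a\circ f$ on $S$ for some minimal $a$. Indeed, $\{a\in\HH:a\circ f\le v\text{ on }S\}$ is compact, and it is nonempty by \eqref{e:cert}. Any member that minimizes $a(z_0)$ is minimal, because an affine function that is nonnegative on $K$ and zero at $z_0$ vanishes.

Choose minimal functions $a_1,\ldots,a_l$ whose linear parts are a basis for the span of the linear parts of all minimal functions. These linear parts define a surjection $p\colon\R^k\to\R^l$. The set
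\[
M'=\{\pi:\pi(S)=1,\ \ang{p\circ f,\pi}\in p(Z)\}
\]
contains $M$. Every minimal $a$ is an affine function of $p$, so $\ang{a\circ f,\pi}\ge0$ on $M'$. Hence $G_\Pi(v)\ge0$ implies $G_{M'}(v)\ge0$. Adding constants to $v$ shows that $M'$ is equivalent to $\Pi$. As $p$ is an open map, $(S,p\circ f,p(Z))$ is a presentation. So $l=k$, and $(a_1,\ldots,a_k)$ is an affine bijection of $\R^k$.

\paragraph{Openness and local boundedness.} Apply Lemma~\ref{l:hull}(ii) to $M$ and $v=1_S$. It shows that every prior in $\overline M$ gives probability one to the interior of $S$. Each point of $S$ is an atom of a prior in $M$, so $S$ is open.

Let $a$ be minimal, with $a\le c$ on $K$. Then $c\ge0$. For $N\ge1$, let $w_N=\max\{a\circ f,-N\}$ on $S$ and $w_N=-N$ off $S$. Then $G_\Pi(w_N)\ge0$. Suppose that $a\circ f$ is unbounded below on every neighborhood of some $\theta\in S$. Then $(\lsc w_N)(\theta)=-N$ for all $N$. A prior $\pi\in M$ with mass $\alpha>0$ at $\theta$ has $\ang{\lsc w_N,\pi}\le c-\alpha N$. For large $N$, this contradicts Lemma~\ref{l:hull}(ii). So each $a_i\circ f$ is locally bounded on $S$, and therefore so is $f$.

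\paragraph{Continuity.} Keep $a$ and $w_N$ as above. Let $b_N\in\HH$ satisfy \eqref{e:cert} for $w_N$. Since $b_N\le c$ on $K$, a subsequence converges to some $b\in\HH$. From $b_N\circ f\le w_N$ on $S$ we get $b\le a$ on $K$. So $b=a$.

Let $(\theta,y)$ and $(\theta,y')$ be in $\Gamma$. Approaching $(\theta,y')$ along the graph gives
\[
b_N(y)\le(\lsc w_N)(\theta)\le\max\{a(y'),-N\}.
\]
In the limit, $a(y)\le a(y')$, and by symmetry equality holds. Taking $a=a_1,\ldots,a_k$ gives $y=y'$. So the only cluster value of $f$ at any $\theta\in S$ is $f(\theta)$. Being locally bounded, $f$ is continuous. Thus $\Pi'=M$ satisfies (iii). (If $k=0$, represent $M$ with a constant moment function.)

\paragraph{Connected state spaces.} Suppose that $g$ is locally bounded, and use the initial presentation. If $\theta\in\overline S\setminus S$, then $(\theta,y)\in\Gamma$ for some $y$. Applying \eqref{e:cert} to $v=-1_{S^c}$ gives $a\in\HH$ with $a\le0$ on $K$ and $a(y)\le-1$. But $a\le0$ on $K$ and $a(z_0)\ge0$ force $a=0$. So $S$ is closed as well as open. If $\Theta$ is connected, then $S=\Theta$, and $\Pi$ is equivalent to a continuous moment set on $\Theta$. Moreover $F=K_0$, so $Y$ meets $\ri K_0$. Conversely, under either of the last two conditions in the proposition, (iii) holds with $S=\Theta$.

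\subsection{Proof of Proposition~\ref{p:monopoly}}

The ``if'' direction is immediate. The supremum is nonnegative because $0\in\mathcal T$. So if the displayed condition fails, there are $\alpha>0$, priors $\pi_n\to\pi\in\overline\Pi$, and mechanisms $(q_n,t_n)$ with $G_\Pi(t_n)\ge\ang{t_n,\pi_n}+\alpha$. Adding constants, assume that $t_n(0)=0$. Incentive compatibility then gives $0\le t_n\le JB$.

Let $E_n$ be the closure of the range of $(q_n,t_n)$. Pass to a subsequence along which these menus converge in the Hausdorff metric to a compact menu $E$. It contains an item with price zero. Let $t^+(\theta)$ and $t^-(\theta)$ be the highest and lowest prices of the items in $E$ that are optimal for type $\theta$. These functions are Borel, and lexicographic tie-breaking shows that $t^+\in\mathcal T$.

Limits of optimal choices are optimal. So if $\theta_n\to\theta$, all limit points of $t_n(\theta_n)$ lie in $[t^-(\theta),t^+(\theta)]$. Fatou's lemma gives $G_\Pi(t^+)\ge\limsup_nG_\Pi(t_n)$. Together with Skorokhod's representation, it also gives $\liminf_n\ang{t_n,\pi_n}\ge\ang{t^-,\pi}$. Hence
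\[
G_\Pi(t^+)\ge\ang{t^-,\pi}+\alpha .
\]

Fix $\lambda\in(0,1)$. If $(x,p)$ is optimal in $E$ for $\theta$ and $(x',p')$ is optimal for $\lambda\theta$, then $\lambda(p-p')\le\lambda\theta\cdot(x-x')\le p-p'$. So $p'\le p$. Thus $t^+(\lambda\theta)\le t^-(\theta)$. Let $\pi^\lambda$ be the law of $\lambda\theta$ under $\pi$. Then $\ang{t^+,\pi^\lambda}\le G_\Pi(t^+)-\alpha$, and $\pi^\lambda\to\pi$ as $\lambda\uparrow1$. So the guarantee from $t^+$ is not robust.

\subsection{Proofs of Remarks~\ref{r:tight} and~\ref{r:convex}}\label{s:remarks}

Let $A=\{0,1,1/2,1/3,\ldots\}$.

\paragraph{Remark~\ref{r:tight}.} Take $\Theta=A\cup\{-1,-2,\ldots\}$ and the closed set
\[
\Pi=\{(\delta_a+\delta_{-k})/2:\ a\in A,\ k\ge1,\ a\ne1/k\}.
\]
Along any sequence approaching $\Pi$, there is $k$ such that the clopen sets $\{-k\}$ and $A\setminus\{1/k\}$ each have probability tending to $1/2$. So Proposition~\ref{p:uniform}(ii) holds, and $\Pi$ is uniformly robust.

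Let $\pi_k=(\delta_{1/k}+\delta_{-k})/2$ and $\rho_k=(\delta_0+\delta_{-k})/2\in\Pi$. The function $1-1_{\{1/k,-k\}}$ shows that $s_\Pi(\pi_k)\ge1/2$. For a weak, convex metric, $D(\pi_k,\rho_k)\le D(\delta_{1/k},\delta_0)/2\to0$. So $\pi_k\in N_D(\Pi,r)$ for large $k$, and \eqref{e:gap} applies.

Now let $M(g,Y)\supseteq\Pi$ be a continuous moment set with center $y_0$. We have $e_k=\ang{g,\rho_k-\pi_k}\to0$. Choose $\beta_k\in(0,1)$ with $\beta_k\to0$ and $e_k/\beta_k\to0$. For large $k$, some prior $\zeta_k$ has moments $y_0+(1-\beta_k)e_k/\beta_k$. Then $(1-\beta_k)\pi_k+\beta_k\zeta_k$ has moments $(1-\beta_k)\ang{g,\rho_k}+\beta_ky_0\in Y$. Its shortfall is at least $1/2-\beta_k$, so \eqref{e:gap} applies again.

\paragraph{Remark~\ref{r:convex}.} Take $\Theta=A$ and the closed set
\[
\Pi=\{\delta_0\}\cup\{(\delta_a+\delta_b)/2:\ a,b\in A,\ a\ne b\}.
\]
Each member is determined by its first four moments: the mean of $(\theta-a)^2(\theta-b)^2$ fixes the support, and the mean of $\theta$ fixes the weights. So $\Pi=M(g,Y)$ for $g=(\theta,\theta^2,\theta^3,\theta^4)$ and some $Y$.

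The functions $v$ and $\lsc v$ can differ only at $0$. If they do, then $v$ tends to $(\lsc v)(0)$ along a sequence of distinct states. Moving the mass at $0$ to one or two of these states keeps a prior in $\Pi$. So $\ang{\lsc v,\pi}\ge G_\Pi(v)$ on $\Pi$, and $\Pi$ is globally robust by Lemma~\ref{l:worst}. But $s_\Pi(\delta_{1/k})\ge1/2$ for all $k$, so $\Pi$ is not uniformly robust.

\section*{References}
\begin{description}[font=\normalfont,itemsep=1pt]
\item Ball, I. and D. Kattwinkel (2024): ``Robust Robustness,'' arXiv:2408.16898. Numbering refers to the current version.
\item Blanchet, J. and K. Murthy (2019): ``Quantifying Distributional Model Risk via Optimal Transport,'' \emph{Mathematics of Operations Research}, 44, 565--600.
\item Fan, K. (1953): ``Minimax Theorems,'' \emph{Proceedings of the National Academy of Sciences}, 39, 42--47.
\item Gao, R. and A. Kleywegt (2023): ``Distributionally Robust Stochastic Optimization with Wasserstein Distance,'' \emph{Mathematics of Operations Research}, 48, 603--655.
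\item Isii, K. (1962): ``On Sharpness of Tchebycheff-Type Inequalities,'' \emph{Annals of the Institute of Statistical Mathematics}, 14, 185--197.
\item Kemperman, J. H. B. (1968): ``The General Moment Problem, a Geometric Approach,'' \emph{Annals of Mathematical Statistics}, 39, 93--122.
\item Kraft, C. (1955): ``Some Conditions for Consistency and Uniform Consistency of Statistical Procedures,'' \emph{University of California Publications in Statistics}, 2, 125--141.
\item Larsson, M., J. Ruf, and A. Ramdas (2026): ``A Complete Characterization of Testable Hypotheses,'' arXiv:2601.05217.
\item Madar\'asz, K. and A. Prat (2017): ``Sellers with Misspecified Models,'' \emph{Review of Economic Studies}, 84, 790--815.
\item Parthasarathy, K. R. (1967): \emph{Probability Measures on Metric Spaces}, Academic Press.
\item Preiss, D. (2026): ``A Note on Rainwater's Theorem,'' arXiv:2609.36306.
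\item Rockafellar, R. T. (1970): \emph{Convex Analysis}, Princeton University Press.
\end{description}

\end{document}
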